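\documentclass[10pt,DIV=10,a4paper]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathtools,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\conj}[1]{\overline{#1}}
\newcommand{\Lap}{\mathcal{L}}
\newcommand{\conv}{\star}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\stat}{\mathrm{st}}
\newcommand{\init}{\mathrm{in}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}
\title{A short proof of Landau damping to partially locked states in
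  the Kuramoto model with Sobolev regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Partially locked states are the synchronised equilibria of the
  mean-field Kuramoto model. Dietert showed that their linear stability
  implies nonlinear stability under perturbations of Sobolev
  regularity. We give a short proof of this theorem, which also needs
  less regularity. The phases are measured relative to a test
  oscillator of frequency zero. In this frame the Volterra equation for
  the order parameter has no neutral mode, so the classical
  Paley--Wiener theorem applies. The nonlinear terms are then absorbed
  by dominated convergence.
\end{abstract}

\section{Introduction}

In the Kuramoto model \cite{kuramoto}, an oscillator with phase
$\theta\in\T=\R/(2\pi\Z)$ and intrinsic frequency $\omega\in\R$ is pulled
towards the mean phase of the population with a coupling strength
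$K>0$. In the mean-field limit the population is a probability measure
$f(t)$ on $\T\times\R$ which solves
\begin{equation}
  \label{eq:pde}
  \partial_t f+\partial_\theta
  \Big(\big[\omega+K\,\Im\big(r(t)\,\ee^{-\ii\theta}\big)\big]f\Big)=0,
  \qquad
  r(t)=\int\ee^{\ii\theta}\,\dd f(t).
\end{equation}
The number $r(t)$ is called the order parameter. We use the standard
well-posedness result \cite{lancellotti}: for every initial probability
measure $f_\init$, equation \eqref{eq:pde} has a unique global weakly
continuous solution, and this solution is the push-forward of $f_\init$
along the characteristics. In particular $r$ is continuous, and the
$\omega$-marginal $g$, called the velocity distribution, does not depend
on time. The rotations
$(R_\Theta f)(\theta,\omega)=f(\theta+\Theta,\omega)$ map solutions to
solutions.

We study partially locked states. After a rotation, such a state has an
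order parameter $r_\stat\in(0,1]$. With $\kappa=Kr_\stat$, it is the
measure $f_\stat=\lambda_\omega(\dd\theta)\,g(\omega)\,\dd\omega$, where
\begin{equation}
  \label{eq:pls}
  \lambda_\omega=
  \begin{dcases}
    \delta_{\arcsin(\omega/\kappa)}&\text{if }|\omega|\le\kappa,\\
    \frac{\sqrt{\omega^2-\kappa^2}}{2\pi|\omega-\kappa\sin\theta|}\,\dd\theta
    &\text{if }|\omega|>\kappa,
  \end{dcases}
\end{equation}
subject to the condition $\int\ee^{\ii\theta}\,\dd f_\stat=r_\stat$.

The equation has no dissipation, and relaxation comes from phase mixing,
as in Landau damping \cite{smm}. For the homogeneous state this was
proved in \cite{chiba,fgg,dietert16}. The spectrum of partially locked
states was studied by Mirollo and Strogatz \cite{ms}. Their nonlinear
stability was proved by Dietert, Fernandez and G\'erard-Varet \cite{dfg}
for analytic regularity and by Dietert \cite{dietert17} for Sobolev
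regularity; see \cite{df} for a review.

Much of the work in \cite{dietert17} is caused by the rotation symmetry,
which gives the linearised problem a neutral mode. A pole is split off
the resolvent, the rotation angle is modulated to keep the perturbation
in the stable subspace, and this constraint is followed through all
later estimates. In addition, higher regularity is propagated in order
to compare the nonlinear Volterra kernel with the linear one.

Two observations make these steps unnecessary. First, we let the frame
follow a single test oscillator of frequency zero. This multiplies the
characteristic function by $(z+\kappa)/z$ and so cancels its only zero
in the closed right half-plane. Second, the nonlinear kernel decays at a
rate which does not depend on the solution, and on bounded time
intervals it is close to the linear kernel by Gronwall's lemma.
Dominated convergence then gives all the smallness we need.

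From \cite{dietert17} we keep the norms, the energy estimate for the
transport, and the idea of putting the nonlinear transport into the
Volterra kernel. The energy estimate builds on \cite{dietert16,dfg}. We
prove all the estimates that we use. Choosing a moving frame by an
auxiliary condition is familiar from the freezing method \cite{bt}, and
tracking a phase by a relaxation equation has been used for travelling
waves, for example in \cite{ks}.

To state the result, write
\begin{equation*}
  \hat f_\ell(\xi)=\int\ee^{-\ii\ell\theta-\ii\xi\omega}\,\dd f,
  \qquad
  \hat g(\xi)=\int\ee^{-\ii\xi\omega}g(\omega)\,\dd\omega,
  \qquad
  p_b(\xi)=(1+\xi)^b .
\end{equation*}
For a function $v$ of $\xi$ and a sequence $u=(u_\ell)$ of such
functions, let
\begin{equation*}
  \|v\|_{p_b}^2=\int_0^\infty\big(|v|^2+|\partial_\xi v|^2\big)\,p_b^2\,\dd\xi,
  \qquad
  \|u\|_{p_b}^2=\sum_{\ell\ge1}\frac1\ell\,\|u_\ell\|_{p_b}^2 .
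\end{equation*}
The linear stability condition is that of \cite{dietert17} and is
recalled in the next section.

\begin{theorem}
  \label{thm:main}
  Let $b>1/2$ and $b_g>b+2$. Let $f_\stat$ be a partially locked state
  with $\|\hat g\|_{p_{b_g}}<\infty$ which satisfies
  Definition~\ref{def:stability}. Then there are $C,\delta>0$ with the
  following property. If $f_\init$ is a probability measure with
  velocity distribution $g$ and
  \begin{equation*}
    \eps:=\|\hat f_\init-\hat f_\stat\|_{p_b}\le\delta,
  \end{equation*}
  then for the unique global solution $f$ of \eqref{eq:pde} there is an
  angle $\Theta$, independent of time, with $|\Theta|\le C\eps$, such that
  \begin{equation*}
    u(t)=\widehat{R_{-\Theta}f(t)}-\hat f_\stat
    \qquad\text{and}\qquad
    \conj{\eta}(t)=u_1(t,0)
  \end{equation*}
  satisfy
  \begin{equation*}
    |\eta(t)|\le C\,(1+t)^{\frac12-b}\,\|u(0)\|_{p_b}
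    \qquad\text{for all }t\ge0.
  \end{equation*}
\end{theorem}

This contains \cite[Theorem~1]{dietert17}. That theorem assumes $b>3/2$
and $b_g>b+3$, together with $b>3$ or $b_g>b+5$. It gives the same bound
on $\eta$ for a time-dependent angle with $|\Theta(0)|\le C\eps$ and
$|\dot\Theta(t)|\le C(1+t)^{2-2b}\eps^2$, and a constant angle meets these
requirements.

\section{Overview and setup}

Fix an exponent $m$ with
\begin{equation*}
  b+1<m<b_g-1 .
\end{equation*}
Unless stated otherwise, constants $C$ depend only on $K$, $f_\stat$ and
the exponents. As $\hat g$ is continuous and
$\hat g(-\xi)=\conj{\hat g(\xi)}$, we have $\hat g\in H^1(\R)$, that is,
$(1+|\omega|)g\in L^2(\R)$. The measures \eqref{eq:pls} are stationary in
the sense that
\begin{equation}
  \label{eq:stationary}
  \int_\T(\omega-\kappa\sin\theta)\,\chi'(\theta)\,\lambda_\omega(\dd\theta)=0
  \qquad\text{for all }\chi\in C^1(\T).
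\end{equation}

By a \emph{field} we mean a function
\begin{equation*}
  V(t,\theta)=\nu(t)+\Im\big(\rho(t)\,\ee^{-\ii\theta}\big)
\end{equation*}
with continuous $\nu:\R^+\to\R$ and $\rho:\R^+\to\C$. Its flow
$\Phi_{s\to t}(\theta,\omega)$ is the value at time $t$ of the solution of
$\dot\theta=\omega+V(t,\theta)$ which starts from $\theta$ at time $s$. The
stationary field is $-\kappa\sin\theta$, and its flow is written
$\Phi^\stat_{t-s}$.

All perturbations of the stationary field are combinations of
\begin{equation*}
  W_0=K,\qquad W_1=-K\sin\theta,\qquad W_2=-K\cos\theta .
\end{equation*}
For a given field, their effect on the order parameter is described by
the kernels
\begin{equation}
  \label{eq:kernels}
  k_j(t,s)=\int W_j(\theta)\,
  \partial_\theta\big(\ee^{-\ii\Phi_{s\to t}(\theta,\omega)}\big)\,\dd f_\stat,
  \qquad 0\le s\le t,\quad j=0,1,2.
\end{equation}
For the stationary field they depend only on $t-s$ and are written
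$k_j^\stat(t-s)$. We identify $\C$ with $\R^2$, so that each kernel is a
real column vector and a pair of kernels is a real $2\times2$ matrix. The
Laplace transform $\Lap a(z)=\int_0^\infty a(t)\,\ee^{-zt}\,\dd t$ acts on
each real entry separately. The characteristic function is
\begin{equation*}
  D(z)=\det\Big(\Id-\Lap\big(k_1^\stat,\,k_2^\stat\big)(z)\Big),
  \qquad\Re z\ge0,
\end{equation*}
where the integrals converge by Lemma~\ref{lem:kernel} below.

\begin{definition}
  \label{def:stability}
  We call $f_\stat$ linearly stable if $D$ vanishes in $\Re z\ge0$ exactly
  at $z=0$, and $D'(0)\ne0$.
\end{definition}

This is \cite[Definition~2]{dietert17}; the notations are compared in
Remark~\ref{rem:same}.\footnote{The homogeneous state $r_\stat=0$ never
  satisfies this condition. There $D(z)=d(z)\conj{d(\conj z)}$ with
  $d(z)=1-\frac K2\int_0^\infty\hat g(t)\ee^{-zt}\,\dd t$, so a zero at the
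  origin is multiple.}

The first two results give the regularity of the stationary state and
the decay under the transport. They correspond to Proposition~3 and
Lemma~4 of \cite{dietert17}.

\begin{proposition}
  \label{prop:regularity}
  We have
  $\sum_{\ell\ge0}(1+\ell)\,\|(\hat f_\stat)_\ell\|_{p_m}^2<\infty$.
\end{proposition}

\begin{lemma}
  \label{lem:transport}
  Let $\mu=\mu_\omega(\dd\theta)\,g(\omega)\,\dd\omega$, where the
  $\mu_\omega$ are complex measures with $\mu_\omega(\T)=0$ and
  $\sup_\omega|\mu_\omega|(\T)<\infty$. For every field and all $a,s\ge0$,
  the function $h(\tau)=\int\ee^{-\ii\Phi_{s\to s+\tau}}\,\dd\mu$ satisfies
  \begin{equation*}
    \|p_a h\|_{L^q(\R^+)}\le\|\hat\mu\|_{p_a}
    \qquad\text{for }q=2\text{ and }q=\infty .
  \end{equation*}
\end{lemma}

No smallness of the field is needed here. Hence the kernels decay
uniformly as well.

\begin{lemma}
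  \label{lem:kernel}
  There is a constant $C$ such that $|k_j(t,s)|\le C(1+t-s)^{-m}$ for
  every field and $j=0,1,2$.
\end{lemma}

We now choose the frame. Given the solution $f$, let $\vartheta$ be the
phase of an oscillator with frequency zero:
\begin{equation*}
  \dot\vartheta(t)=K\,\Im\big(r(t)\,\ee^{-\ii\vartheta(t)}\big),
  \qquad\vartheta(0)=0 .
\end{equation*}
Our unknown is the perturbation of the conjugate order parameter as seen
from this oscillator,
\begin{equation}
  \label{eq:x}
  x(t)=x_1(t)+\ii x_2(t)
  =\int\ee^{-\ii(\theta-\vartheta(t))}\,\dd f(t)-r_\stat
  =\ee^{\ii\vartheta(t)}\,\conj{r(t)}-r_\stat .
\end{equation}
Then $\dot\vartheta=-Kx_2$. Subtracting this from the characteristic
equation of \eqref{eq:pde}, we see that the relative phases
$\theta-\vartheta$ follow the flow of the field
\begin{equation}
  \label{eq:field}
  V(t,\theta)=-\kappa\sin\theta+x_1(t)\,W_1(\theta)
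  +x_2(t)\,\big(W_2(\theta)+W_0\big).
\end{equation}
Accordingly we define the matrices
\begin{equation*}
  k=\big(k_1,\;k_2+k_0\big),
  \qquad
  k^\stat=\big(k_1^\stat,\;k_2^\stat+k_0^\stat\big),
\end{equation*}
where $k$ is formed with the field \eqref{eq:field}. The term $k_0$ comes
from the motion of the frame, and it removes the neutral mode.

\begin{lemma}
  \label{lem:determinant}
  If $f_\stat$ is linearly stable, then
  $\det\big(\Id-\Lap k^\stat(z)\big)\ne0$ for all $\Re z\ge0$.
\end{lemma}

The full dynamics is a small perturbation of the convolution equation
with kernel $k^\stat$, in the following sense.

\begin{lemma}
  \label{lem:volterra}
  With the flow of \eqref{eq:field}, we have
  \begin{equation}
    \label{eq:volterra}
    x(t)=h(t)+\int_0^t k(t,s)\,x(s)\,\dd s,
    \qquad
    h(t)=\int\ee^{-\ii\Phi_{0\to t}}\,\dd(f_\init-f_\stat).
  \end{equation}
  If $|x|\le\sigma\le1$ on $[s,t]$, then
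  $|k(t,s)-k^\stat(t-s)|\le C\sigma\,\ee^{C(t-s)}$.
\end{lemma}

From these lemmas a continuity argument shows that $x$ obeys the same
bounds as $h$. In particular $\dot\vartheta=-Kx_2$ is integrable, and the
limit of $-\vartheta$ is the angle $\Theta$ of the theorem.

\section{Norms and decay under the transport}

The Fourier coefficients of $\lambda_\omega$ are the powers of a single
function $\beta$, as in the Ott--Antonsen ansatz \cite{oa,dfg}. The
regularity of $f_\stat$ follows because $\beta$ extends holomorphically to
a half-plane.

\begin{proof}[Proof of Proposition~\ref{prop:regularity}]
  For $\Re z>0$, the equation
  \begin{equation}
    \label{eq:beta}
    \beta^{-1}-\beta=2z/\kappa
  \end{equation}
  has two roots with product $-1$, and neither lies on the unit circle.
  The root $\beta(z)$ in the unit disc is therefore holomorphic in $z$.
  Taking real parts gives $(|\beta|^{-2}-1)\,\Re\beta=2\Re z/\kappa$. Hence
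  $\Re\beta>0$ and $|\beta|^{-1}-|\beta|\ge2\Re z/\kappa$, so that
  \begin{equation}
    \label{eq:beta-bound}
    |\beta(z)|\le\ee^{-c\,\Re z}
    \qquad\text{for }0<\Re z\le1,\quad\text{with }c=\arsinh(1/\kappa).
  \end{equation}
  The boundary value $\beta(\ii\omega)$ is the unique root of
  \eqref{eq:beta} with $|\beta|\le1$ and $\Re\beta\ge0$.

  We claim that $c_\ell:=\int\ee^{-\ii\ell\theta}\,\dd\lambda_\omega$ equals
  $\beta(\ii\omega)^\ell$ for $\ell\ge0$. For $|\omega|\le\kappa$ this holds
  because $\beta(\ii\omega)=\ee^{-\ii\arcsin(\omega/\kappa)}$. For
  $|\omega|>\kappa$, \eqref{eq:stationary} gives the recursion
  $c_{\ell-1}-c_{\ell+1}=(2\ii\omega/\kappa)\,c_\ell$ for $\ell\ge1$. The
  other root of \eqref{eq:beta} now has modulus greater than one, so the
  only bounded solution with $c_0=1$ is $\beta(\ii\omega)^\ell$.

  Thus $(\hat f_\stat)_\ell=M^\ell\hat g$ and
  $\partial_\xi(\hat f_\stat)_\ell=M^\ell\partial_\xi\hat g$, where $M$ is
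  the operator on $L^2(\R)$ which multiplies
  $\tilde v(z)=\int\ee^{z\xi}v(\xi)\,\dd\xi$ by $\beta(z)$ on the imaginary
  axis. It suffices to show that
  \begin{equation*}
    N(v):=\Big(\sum_{\ell\ge0}(1+\ell)
    \int_0^\infty|M^\ell v|^2\,p_m^2\,\dd\xi\Big)^{1/2}
  \end{equation*}
  is finite for $v=\hat g$ and $v=\partial_\xi\hat g$.

  Suppose first that $v\in L^2(\R)$ vanishes for $\xi>R$, where $R\ge1$. By
  \cite[Theorem~19.2]{rudin}, this is equivalent to $\ee^{-Rz}\tilde v(z)$
  belonging to the Hardy space $H^2$ of the right half-plane. That space
  is preserved under multiplication by $\beta$. So $M^\ell v$ also vanishes
  for $\xi>R$, and its transform is $\beta^\ell\tilde v$ in the whole
  half-plane. Plancherel's theorem on the line $\Re z=1/R$ and
  \eqref{eq:beta-bound} give
  \begin{equation*}
    \|M^\ell v\|_{L^2(\R^+)}
    \le\|\ee^{\xi/R}M^\ell v\|_{L^2(\R)}
    \le\ee^{-c\ell/R}\,\|\ee^{\xi/R}v\|_{L^2(\R)}
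    \le\ee^{1-c\ell/R}\,\|v\|_{L^2(\R)} .
  \end{equation*}
  Since $\sum_\ell(1+\ell)\ee^{-2c\ell/R}\le CR^2$, we get
  $N(v)\le CR^{m+1}\|v\|_{L^2(\R)}$.

  Now split $v=\hat g$ or $v=\partial_\xi\hat g$ into its restrictions $v_0$
  to $(-\infty,1]$ and $v_j$ to $(2^{j-1},2^j]$ for $j\ge1$. Then
  $\|v_j\|_{L^2}\le C2^{-jb_g}$, and so
  $N(v)\le C\sum_{j\ge0}2^{j(m+1-b_g)}<\infty$.
\end{proof}

The decay under the transport is an energy estimate in which the
coupling between neighbouring modes telescopes.

\begin{proof}[Proof of Lemma~\ref{lem:transport}]
  We may assume that $s=0$ and $\|\hat\mu\|_{p_a}<\infty$. In this proof,
  bounds may depend on $\mu$ and on the field. Let
  \begin{equation*}
    w_\ell(t,\xi)=\int\ee^{-\ii\ell\Phi_{0\to t}-\ii\xi\omega}\,\dd\mu,
  \end{equation*}
  so that $w_0=0$ and $h(t)=w_1(t,0)$. Each $w_\ell(t,\cdot)$ is the Fourier
  transform of a function bounded by a fixed multiple of $g$. As
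  $(1+|\omega|)g\in L^2$, the $w_\ell$ are bounded in $H^1(\R)$ uniformly in
  $\ell$ and $t$. They are continuous in time with values in $H^1$ and
  continuously differentiable with values in $L^2$, and
  \begin{equation}
    \label{eq:w}
    \partial_t w_\ell=\ell\Big(\partial_\xi w_\ell-\ii\nu\,w_\ell
    +\tfrac12\big(\conj\rho\,w_{\ell-1}-\rho\,w_{\ell+1}\big)\Big).
  \end{equation}

  Take the bounded nondecreasing weight $\phi=\min\{p_a^2,n\}$ with
  $n\ge1$, and put
  \begin{equation*}
    E_\ell(t)=\int_0^\infty|w_\ell|^2\,\phi(t+\xi)\,\dd\xi,
    \qquad
    J_\ell(t)=\int_0^\infty\Re\big(\rho\,w_{\ell+1}\conj{w_\ell}\big)\,
    \phi(t+\xi)\,\dd\xi .
  \end{equation*}
  By \eqref{eq:w} and an integration by parts, for $\ell\ge1$,
  \begin{equation*}
    \frac{\dot E_\ell}{\ell}
    =-|w_\ell(t,0)|^2\phi(t)
    -\Big(1-\frac1\ell\Big)\int_0^\infty|w_\ell|^2\,\phi'(t+\xi)\,\dd\xi
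    +J_{\ell-1}-J_\ell .
  \end{equation*}
  Since $J_0=0$, summing over $\ell\le L$ gives, for $t\le T$,
  \begin{equation}
    \label{eq:truncated}
    \sum_{\ell=1}^L\frac{E_\ell(t)}{\ell}+\int_0^t|h|^2\phi\,\dd\tau
    \le\sum_{\ell\ge1}\frac{E_\ell(0)}{\ell}+\int_0^T|J_L|\,\dd\tau .
  \end{equation}
  We have $|J_L|\le|\rho|\,(E_L+E_{L+1})$, which is bounded on $[0,T]$
  uniformly in $L$. So \eqref{eq:truncated} shows that
  $\sum_\ell E_\ell/\ell$ is bounded on $[0,T]$. This in turn gives
  $\sum_L L^{-1}\int_0^T|J_L|\,\dd\tau<\infty$, and hence the last term of
  \eqref{eq:truncated} tends to zero along a sequence $L\to\infty$.
  Passing to this limit and then letting $n\to\infty$, we obtain
  \begin{equation}
    \label{eq:energy}
    \sum_{\ell\ge1}\frac1\ell\int_0^\infty|w_\ell(t,\xi)|^2\,p_a(t+\xi)^2\,\dd\xi
    +\int_0^t|h|^2p_a^2\,\dd\tau
    \le\sum_{\ell\ge1}\frac1\ell\int_0^\infty|\hat\mu_\ell|^2\,p_a^2\,\dd\xi .
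  \end{equation}
  This proves the case $q=2$.

  Next apply \eqref{eq:energy} to the measure
  $y^{-1}(\ee^{-\ii y\omega}-1)\,\mu$ with $y>0$. This replaces $w_\ell$ by
  its forward difference quotient in $\xi$. By Jensen's inequality and
  the monotonicity of $p_a$, the right-hand side is then at most
  $\sum_\ell\ell^{-1}\int_0^\infty|\partial_\xi\hat\mu_\ell|^2p_a^2\,\dd\xi$.
  Letting $y\to0$ bounds the first term of \eqref{eq:energy}, with
  $\partial_\xi w_\ell$ in place of $w_\ell$, by the same quantity. Therefore
  \begin{equation*}
    p_a(t)^2\,|h(t)|^2
    \le p_a(t)^2\int_0^\infty\big(|w_1|^2+|\partial_\xi w_1|^2\big)\,\dd\xi
    \le\|\hat\mu\|_{p_a}^2 ,
  \end{equation*}
  which is the case $q=\infty$.
\end{proof}

For the kernels we apply this to $-\partial_\theta(W_jf_\stat)$, after
smoothing in $\theta$.

\begin{proof}[Proof of Lemma~\ref{lem:kernel}]
  Let $F_n$ be the Fej\'er kernel and let
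  $\mu^n=-\partial_\theta F_n*(W_jf_\stat)$, with convolution in $\theta$.
  These measures satisfy the assumptions of Lemma~\ref{lem:transport},
  and
  \begin{equation*}
    \hat\mu^n_\ell=-\ii\ell\,(1-\ell/n)_+\,(\widehat{W_jf_\stat})_\ell
    \qquad\text{for }\ell\ge1 .
  \end{equation*}
  Here $(\widehat{W_jf_\stat})_\ell$ is a fixed linear combination of the
  modes $\ell-1$, $\ell$ and $\ell+1$ of $\hat f_\stat$. So
  Proposition~\ref{prop:regularity} gives $\|\hat\mu^n\|_{p_m}\le C$
  uniformly in $n$. For $\psi=\ee^{-\ii\Phi_{s\to t}}$,
  Lemma~\ref{lem:transport} yields
  \begin{equation*}
    \Big|\int W_j\,(F_n*\partial_\theta\psi)\,\dd f_\stat\Big|
    =\Big|\int\psi\,\dd\mu^n\Big|\le C(1+t-s)^{-m}.
  \end{equation*}
  As $\partial_\theta\psi$ is bounded and continuous, the left-hand side
  tends to $|k_j(t,s)|$ as $n\to\infty$.
\end{proof}

\begin{remark}
  \label{rem:same}
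  In \cite{dietert17} the characteristic function is
  $\det(\Id+\Lap k_{Lc})$, where $k_{Lc}(\tau)$ has the columns
  $-(\ee^{\tau L_1}r_r)_1(0)$ and $-(\ee^{\tau L_1}r_i)_1(0)$. The semigroup
  $\ee^{\tau L_1}$ is the solution operator of \eqref{eq:w} for the
  stationary field, and $r_r$ and $r_i$ are the Fourier transforms of
  $-\partial_\theta(W_1f_\stat)$ and $-\partial_\theta(W_2f_\stat)$. They are
  thus the limits in $\|\cdot\|_{p_m}$ of $\hat\mu^n$ for $j=1$ and $j=2$.
  The last proof therefore gives $k_{Lc}=-(k_1^\stat,k_2^\stat)$, so that
  $\det(\Id+\Lap k_{Lc})=D$.
\end{remark}

\section{Volterra kernel of the linearised evolution}

The rotation symmetry enters through one identity, which relates
$k_0^\stat$ to $k_2^\stat$.

\begin{proof}[Proof of Lemma~\ref{lem:determinant}]
  The function $\psi=\ee^{-\ii\Phi^\stat_\tau}$ solves
  $\partial_\tau\psi=(\omega-\kappa\sin\theta)\,\partial_\theta\psi$. Hence
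  \begin{equation*}
    \partial_\tau\partial_\theta\psi
    =(\omega-\kappa\sin\theta)\,\partial_\theta^2\psi
    -\kappa\cos\theta\,\partial_\theta\psi .
  \end{equation*}
  When we integrate against $\lambda_\omega$, the first term on the right
  drops out by \eqref{eq:stationary}. Integrating against $Kg$ then gives
  \begin{equation*}
    \frac{\dd}{\dd\tau}k_0^\stat=\kappa\,k_2^\stat,
    \qquad\text{while}\qquad
    k_0^\stat(0)=-\ii Kr_\stat=-\kappa\,e_2,
  \end{equation*}
  where $e_2$ is the second basis vector of $\R^2$. In terms of Laplace
  transforms, $z\,\Lap k_0^\stat=-\kappa\,(e_2-\Lap k_2^\stat)$ for
  $\Re z\ge0$. For $z\ne0$, the second column of $\Id-\Lap k^\stat$ is
  therefore
  \begin{equation*}
    e_2-\Lap k_2^\stat-\Lap k_0^\stat
    =\frac{z+\kappa}{z}\,\big(e_2-\Lap k_2^\stat\big),
  \end{equation*}
  and so
  \begin{equation*}
    \det\big(\Id-\Lap k^\stat(z)\big)=\frac{z+\kappa}{z}\,D(z)\ne0 .
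  \end{equation*}
  The left-hand side is continuous in $\Re z\ge0$, so its value at $z=0$
  is $\kappa D'(0)\ne0$.
\end{proof}

We combine this with the half-line Paley--Wiener theorem
\cite[Chapter~2, Theorem~4.1]{gls}: if $G\in L^1(\R^+;\C^{n\times n})$ and
$\det(\Id-\Lap G(z))\ne0$ for $\Re z\ge0$, then there is
$\Gamma\in L^1(\R^+;\C^{n\times n})$ with
$\Gamma=G+G\conv\Gamma=G+\Gamma\conv G$. Here $\conv$ is the convolution on
$\R^+$.

By Lemmas~\ref{lem:kernel} and~\ref{lem:determinant}, the theorem applies
to $G=k^\stat$. If $Y=X-k^\stat\conv X$, then $X=Y+\Gamma\conv Y$. With
$A=1+\|\Gamma\|_{L^1}$, Young's inequality thus gives
\begin{equation}
  \label{eq:linear}
  \|X\|_{L^q(0,T)}\le A\,\|X-k^\stat\conv X\|_{L^q(0,T)}
\end{equation}
for all $T>0$, $1\le q\le\infty$ and continuous $X:[0,T]\to\R^2$.

\section{Volterra equation of the nonlinear evolution}

Both parts of Lemma~\ref{lem:volterra} follow directly from the
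characteristics.

\begin{proof}[Proof of Lemma~\ref{lem:volterra}]
  Fix $t$ and let $\psi(s,\theta,\omega)=\ee^{-\ii\Phi_{s\to t}(\theta,\omega)}$.
  This function solves $\partial_s\psi+(\omega+V)\,\partial_\theta\psi=0$. By
  \eqref{eq:stationary} and \eqref{eq:field},
  \begin{equation*}
    \frac{\dd}{\dd s}\int\psi\,\dd\lambda_\omega
    =-\int\big(x_1(s)\,W_1+x_2(s)\,(W_2+W_0)\big)\,
    \partial_\theta\psi\,\dd\lambda_\omega .
  \end{equation*}
  We integrate over $s\in[0,t]$ and against $g$. Since
  $\psi(t)=\ee^{-\ii\theta}$, we find
  \begin{equation*}
    \int\psi(0)\,\dd f_\stat=r_\stat+\int_0^tk(t,s)\,x(s)\,\dd s .
  \end{equation*}
  On the other hand, $\int\psi(0)\,\dd f_\init=r_\stat+x(t)$ by
  \eqref{eq:x}. Subtracting the two identities gives
  \eqref{eq:volterra}.

  Now let $|x|\le\sigma\le1$ on $[s,t]$. On this interval, $V$ differs from
  the stationary field by at most $C\sigma$ in $C^1(\T)$. The frequency
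  cancels in the difference of the two flows, so Gronwall's lemma gives
  \begin{equation*}
    |\Phi_{s\to\tau}-\Phi^\stat_{\tau-s}|\le C\sigma\,\ee^{C(\tau-s)}
    \qquad\text{for }s\le\tau\le t,
  \end{equation*}
  uniformly in $(\theta,\omega)$. Moreover,
  \begin{equation*}
    \partial_\theta\Phi_{s\to t}
    =\exp\int_s^t(\partial_\theta V)(\tau,\Phi_{s\to\tau})\,\dd\tau ,
  \end{equation*}
  and likewise for $\Phi^\stat$. The two exponents are bounded by $C(t-s)$
  and differ by at most $C\sigma\ee^{C(t-s)}$. Hence, with a larger $C$,
  also
  $|\partial_\theta\Phi_{s\to t}-\partial_\theta\Phi^\stat_{t-s}|
  \le C\sigma\ee^{C(t-s)}$. Inserting these bounds into
  \eqref{eq:kernels} proves the claim.
\end{proof}

\section{Bootstrap argument}

The bootstrap assumption is only that $x$ is small. No decay is assumed.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  For a parameter $\sigma\in(0,1]$, consider the weight
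  $\phi(t)=(1+\sigma t)^b$. It satisfies
  \begin{equation*}
    \sigma^bp_b\le\phi\le p_b
    \qquad\text{and}\qquad
    1\le\frac{\phi(t)}{\phi(s)}\le\phi(t-s)\quad\text{for }0\le s\le t .
  \end{equation*}
  Suppose that $|x|\le\sigma$ on $[0,T]$. By Lemmas~\ref{lem:kernel}
  and~\ref{lem:volterra}, for $0\le s\le t\le T$,
  \begin{equation*}
    \Big|\frac{\phi(t)}{\phi(s)}\,k(t,s)-k^\stat(t-s)\Big|\le d_\sigma(t-s),
  \end{equation*}
  where
  \begin{equation*}
    d_\sigma(\tau)=C\,\phi(\tau)\min\big\{(1+\tau)^{-m},\,\sigma\ee^{C\tau}\big\}
    +C\,\big(\phi(\tau)-1\big)(1+\tau)^{-m}.
  \end{equation*}
  As $\sigma\to0$, the function $d_\sigma$ tends to zero pointwise. It is
  bounded by $2C(1+\tau)^{b-m}$, which is integrable because $m>b+1$. By
  dominated convergence we can therefore fix $\sigma$, independently of
  $f_\init$ and $T$, such that $A\,\|d_\sigma\|_{L^1}\le1/2$.

  Multiplying \eqref{eq:volterra} by $\phi(t)$ shows that $X=\phi x$
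  satisfies
  \begin{equation*}
    |X-k^\stat\conv X|\le p_b|h|+d_\sigma\conv|X|
    \qquad\text{on }[0,T].
  \end{equation*}
  Since $f_\init$ and $f_\stat$ have the same velocity distribution,
  Lemma~\ref{lem:transport} applies to $\mu=f_\init-f_\stat$. It gives
  $\|p_bh\|_{L^q}\le\eps$ for $q=2,\infty$. So \eqref{eq:linear} yields
  $\|X\|_{L^q(0,T)}\le A\eps+\frac12\|X\|_{L^q(0,T)}$, that is,
  \begin{equation}
    \label{eq:closed}
    \|\phi x\|_{L^q(0,T)}\le2A\eps
    \qquad\text{for }q=2,\infty .
  \end{equation}
  Let $\eps\le\delta_0:=\sigma/(4A)$. Then $|x(0)|=|h(0)|\le\eps<\sigma$, and
  \eqref{eq:closed} improves the assumption $|x|\le\sigma$ to
  $|x|\le\sigma/2$. As $x$ is continuous, \eqref{eq:closed} holds for all
  $T$. Hence
  \begin{equation*}
    \|p_bx\|_{L^\infty(\R^+)}+\|p_bx\|_{L^2(\R^+)}\le C\eps .
  \end{equation*}

  We now return to the fixed frame. Since $\dot\vartheta=-Kx_2$ and
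  $b>1/2$, the Cauchy--Schwarz inequality gives
  \begin{equation*}
    \int_t^\infty|\dot\vartheta|\,\dd s\le C\eps\,(1+t)^{\frac12-b}.
  \end{equation*}
  So $\Theta=-\lim_{t\to\infty}\vartheta(t)$ exists and $|\Theta|\le C\eps$.
  By \eqref{eq:x}, the limit $r(\infty)=r_\stat\ee^{-\ii\Theta}$ exists as
  well, and
  \begin{equation}
    \label{eq:rate}
    |r(t)-r(\infty)|\le|x(t)|+|\vartheta(t)+\Theta|
    \le C\,(1+t)^{\frac12-b}\,\|\hat f_\init-\hat f_\stat\|_{p_b}.
  \end{equation}

  It remains to replace the last norm by $\|u(0)\|_{p_b}$. A rotation by
  $\Theta$ multiplies the mode $\ell$ by $\ee^{\ii\ell\Theta}$. Using
  $|\ee^{\ii\ell\Theta}-1|\le\ell|\Theta|$ and
  Proposition~\ref{prop:regularity}, we get
  \begin{equation*}
    \|u(0)\|_{p_b}
    \le\eps+|\Theta|\Big(\sum_{\ell\ge1}\ell\,
    \|(\hat f_\stat)_\ell\|_{p_b}^2\Big)^{1/2}
    \le C_1\eps
  \end{equation*}
  for a constant $C_1\ge1$. Take $\delta=\delta_0/C_1$. Then
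  \eqref{eq:rate} also applies to the solution $R_{-\Theta}f$, whose
  initial perturbation is $u(0)$. Its order parameter is
  $\ee^{\ii\Theta}r(t)=r_\stat+\eta(t)$, which tends to $r_\stat$. For this
  solution, \eqref{eq:rate} therefore reads
  \begin{equation*}
    |\eta(t)|\le C\,(1+t)^{\frac12-b}\,\|u(0)\|_{p_b}. \qedhere
  \end{equation*}
\end{proof}

\end{document}
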